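\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\gt{\mathfrak{g}}
\newcommand\st{\mathfrak{s}}
\newcommand\qt{\mathfrak{q}}
\newcommand\hg{\mathfrak{h}}
\newcommand\at{\mathfrak{a}}
\newcommand\ft{\mathfrak{f}}
\newcommand\Ht{\mathfrak{H}}
\newcommand\Rad{\mathcal{R}}
\newcommand\Qq{\mathcal{Q}}
\newcommand\Sb{\mathbf{S}}
\newcommand\sfF{\mathsf{F}}

\title[The Levi order of real orbits]{A short proof of the bound on the
Levi order of real orbits in complex flag manifolds}
\author{Claude}
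\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marini, Medori and Nacinovich proved, by inspecting each irreducible root
system, that a weakly nondegenerate orbit of a real form in a complex flag
manifold has Levi order at most $3$. We replace the inspection by the
computation of one scalar product. We also recover their bound $2$ for
compact orbits, and extend the bound $3$ to all $CR$ algebras of semisimple
Lie algebras whose isotropy contains a Cartan subalgebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When the Levi form of a $CR$ manifold has a kernel, one can try to exhaust it
by taking further brackets. This leads to Freeman's filtration \cite{Fr77}.
If the filtration reaches zero, the manifold is \emph{weakly nondegenerate},
and the number of steps needed is its \emph{Levi order}. For a homogeneous
manifold, the filtration can be computed in the associated $CR$ algebra
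(see \cite{Fe07,MN05} and \S\ref{s1.1}).

Orbits of real forms in complex flag manifolds have small Levi order.
Fels \cite{Fe07} bounded it for hypersurface orbits and found one of
order~$3$. Marini, Medori and Nacinovich then proved that every fundamental,
weakly nondegenerate orbit has order at most $3$ \cite[Thm.~2.11]{MMN21}, and
that the bound drops to $2$ for orbits \emph{of the minimal type}, among which
are the compact ones. To obtain the bound $3$, they attach a configuration of
roots to a nonzero iterated Levi form. They then find how large it can be,
separately for each of the types $\mathrm A$ to $\mathrm G$ and each root
length \cite[Prop.~2.10]{MMN21}. Their later treatment \cite[\S5]{MMN25} also
goes through the types, and draws from them refinements that we do not
discuss, such as the bound $2$ in types $\mathrm A$ and $\mathrm C$.
The orders of the compact orbits are determined in \cite{MMN22}, and those of
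the orbits of the split form of $\mathrm G_2$ in \cite{MMM26}.

In \S\ref{s2.3} we prove the bound $3$ with no case distinction. A nonzero
Levi form of order four would give a parallelogram of roots in which adjacent
vertices have nonpositive scalar product. Such a parallelogram is centred at
the origin, and this contradicts parabolicity. The argument does not use the
classification of root systems, root lengths or Cartan integers, and the orbit
need not be simple or fundamental.

The passage from brackets to roots (Lemma~\ref{l2.1}) and the final appeal to
parabolicity come from \cite{MMN21}; we prove them again here. The new step is
the use of the parallelogram, which takes the place of
\cite[Prop.~2.10]{MMN21}. Equalities between two sums of two roots are a
familiar tool in the combinatorics of root systems; cf.\ the crossing pairs of
\cite{Ce16} and \cite[Prop.~2.7]{Ma21}. In \S\ref{s2.4} we obtain the bound
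$2$ by rearranging the argument of \cite{MMN21}, which was already free of
cases. In \S\ref{s3} we show that the bound $3$ persists for nonparabolic
subalgebras containing a real Cartan subalgebra, and we recall the examples of
arbitrary order from \cite{MMN21}.

\section{Iterated Levi forms}

\subsection{\textsc{$CR$ algebras and Levi order}}\label{s1.1}
All Lie algebras are finite dimensional. A \emph{$CR$ algebra}
$(\gt_\R,\qt)$ is given by a real Lie algebra $\gt_\R$ and a complex
subalgebra $\qt$ of its complexification $\gt$. A bar denotes conjugation with
respect to $\gt_\R$, and we put $\Ht=\qt+\bar\qt$. The $CR$ algebra is
\emph{fundamental} if $\Ht$ generates $\gt$. Its \emph{Levi chain} is
\begin{equation}\label{chain}
\qt^{(0)}=\qt,\qquad
\qt^{(k)}=\{Z\in\qt^{(k-1)}\mid[Z,\bar\qt]\subseteq\qt^{(k-1)}+\bar\qt\}
\quad(k\geq1).
\end{equation}
Every term contains $\qt\cap\bar\qt$. Once two consecutive terms agree, the
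chain is constant.

\begin{defn}
If $\qt^{(k)}=\qt\cap\bar\qt$ for some $k$, then $(\gt_\R,\qt)$ is
\emph{weakly nondegenerate} and the least such $k$ is its \emph{Levi order}.
Otherwise it is \emph{holomorphically degenerate}. The same terms apply to a
homogeneous $CR$ manifold with this $CR$ algebra.
\end{defn}

\subsection{\textsc{Symmetry of the first nonzero form}}
We write $[Y_j,\dots,Y_1,Z]$ for $[Y_j,[\dots,[Y_1,Z]\dots]]$ and call it a
\emph{bracket of length $j$} on $Z$ when $Y_1,\dots,Y_j\in\bar\qt$. The
bracket of length $0$ is $Z$ itself.

\begin{lem}\label{l1.1}
Let $Z\in\qt$ and $k\geq1$.
\begin{itemize}
\item[$(a)$] $Z\in\qt^{(k)}$ if and only if all brackets of length $\leq k$
on $Z$ lie in $\Ht$.
\item[$(b)$] If $Z\in\qt^{(k-1)}$, the class of $[Y_k,\dots,Y_1,Z]$ modulo
$\Ht$ is symmetric in $Y_1,\dots,Y_k\in\bar\qt$. It vanishes if some $Y_i$
lies in $\qt\cap\bar\qt$.
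\end{itemize}
\end{lem}

\begin{proof}
Let $\ft_k$ be the space of elements of $\gt$ on which all brackets of length
$\leq k$ lie in $\Ht$. Then $\ft_0=\Ht$ and
$\ft_k=\{X\in\ft_{k-1}\mid[X,\bar\qt]\subseteq\ft_{k-1}\}$. Since
$\bar\qt\subseteq\ft_k\subseteq\Ht$, we have $\ft_k=(\ft_k\cap\qt)+\bar\qt$.
Hence the spaces $\ft_k\cap\qt$ satisfy the recursion \eqref{chain}, which
proves $(a)$.

Exchanging $Y_i$ and $Y_{i+1}$ changes the bracket by one of length $k-1$,
having $[Y_{i+1},Y_i]$ as an entry. This lies in $\Ht$ by $(a)$, and symmetry
follows. An entry in $\qt\cap\bar\qt$ can therefore be moved to the outermost
place, and $[\qt\cap\bar\qt,\Ht]\subseteq\Ht$.
\end{proof}

\section{Real orbits in complex flag manifolds}

\subsection{\textsc{Parabolic $CR$ algebras}}\label{s2.1}
Let $\sfF$ be a flag manifold of a connected complex semisimple Lie group
$\Sb$, and let $\Sb_\R$ be a connected real form of $\Sb$. Denote their Lie
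algebras by $\st$ and $\st_\R$. The $CR$ algebra of an $\Sb_\R$-orbit at a
point $x$ is $(\st_\R,\qt)$, where the parabolic subalgebra $\qt$ is the
isotropy of $x$ in $\st$. By Wolf \cite[Thms.~2.6 and~3.3]{Wo69},
$\qt\cap\st_\R$ contains a Cartan subalgebra $\hg_\R$ of $\st_\R$, and exactly
one orbit in $\sfF$ is compact.

Let $\hg$ be the complexification of $\hg_\R$ and $\Rad$ the root system of
$(\st,\hg)$. We denote by $Z_\alpha$ a generator of the root space
$\st^\alpha$, and by $(\,\cdot\mid\cdot\,)$ the Euclidean product induced by
the Killing form on the real span of $\Rad$. We use two basic facts about
roots $\alpha,\beta$ (see \cite[\S8.4 and \S9.4]{Hu72}):
\begin{align}
\alpha+\beta\in\Rad\;&\Longrightarrow\;
[\st^\alpha,\st^\beta]=\st^{\alpha+\beta},\label{R1}\\
\alpha-\beta\notin\Rad\cup\{0\}\;&\Longrightarrow\;
(\alpha\mid\beta)\leq0.\label{R2}
\end{align}

Conjugation induces a linear involution $\alpha\mapsto\bar\alpha$ of $\Rad$,
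and
\begin{equation*}
\qt=\hg\oplus\sum_{\alpha\in\Qq}\st^\alpha,\qquad
\bar\qt=\hg\oplus\sum_{\alpha\in\bar\Qq}\st^\alpha
\end{equation*}
for a subset $\Qq$ of $\Rad$. By \eqref{R1}, the sets $\Qq$ and $\bar\Qq$ are
\emph{closed}: each contains every root that is a sum of two of its elements.
Since $\qt$ is parabolic, $\Qq=\{\alpha\in\Rad\mid\xi(\alpha)\leq0\}$ for a
real linear functional $\xi$. In particular,
\begin{equation}\label{par}
\Qq\cup(-\Qq)=\Rad=\bar\Qq\cup(-\bar\Qq).
\end{equation}

\subsection{\textsc{From brackets to roots}}
The next lemma is a form of \cite[Lemma~2.6]{MMN21}. Its proof does not use
the parabolicity of $\qt$.

\begin{lem}\label{l2.1}
Suppose that $k\geq2$ and $\qt^{(k-1)}\neq\qt^{(k)}$. Then there are
$\beta\in\Rad$ and $\alpha_1,\dots,\alpha_k\in\bar\Qq\setminus\Qq$, not
necessarily distinct, such that
\begin{itemize}
\item[$(i)$] $\gamma=\beta+\alpha_1+\dots+\alpha_k$ is a root outside
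$\Qq\cup\bar\Qq$;
\item[$(ii)$] $\beta+\sum_{i\in I}\alpha_i\in\Qq\setminus\bar\Qq$ for every
$I\subsetneq\{1,\dots,k\}$, including $I=\emptyset$;
\item[$(iii)$] $\alpha_i+\alpha_j\notin\Rad\cup\{0\}$ for $i\neq j$.
\end{itemize}
\end{lem}

\begin{proof}
The terms of the Levi chain contain $\hg$ and are $\operatorname{ad}\hg$-stable,
so some root vector $Z_\beta$ lies in $\qt^{(k-1)}\setminus\qt^{(k)}$. By
Lemma~\ref{l1.1} and multilinearity, there are
$\alpha_1,\dots,\alpha_k\in\bar\Qq\setminus\Qq$ with
\begin{equation*}
[Z_{\alpha_k},\dots,Z_{\alpha_1},Z_\beta]\notin\Ht,
\end{equation*}
and this remains true for every ordering of the $\alpha_i$. Since
$\hg\subseteq\Ht$, we get $(i)$.

For a proper subset $I$, let $Z_I$ be the bracket on $Z_\beta$ whose entries
are the $Z_{\alpha_i}$ with $i\in I$, in some order. It lies in $\Ht$, because
its length is less than $k$. It does not lie in the subalgebra $\bar\qt$,
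because the remaining $Z_{\alpha_i}$ carry it out of $\Ht$. Thus $Z_I$ is a
root vector whose root is in $\Qq\setminus\bar\Qq$, which is $(ii)$.

Finally, put $\delta=\alpha_i+\alpha_j$ and let $I$ be the complement of
$\{i,j\}$. The root of $Z_I$ is $\gamma-\delta\in\Qq$, so $\delta\neq0$. If
$\delta$ were a root, it would belong to $\bar\Qq$, and $[Z_\delta,Z_I]$ would
span $\st^\gamma$ by \eqref{R1}. This would be a bracket of length $k-1$ on
$Z_\beta$ lying outside $\Ht$, contrary to $Z_\beta\in\qt^{(k-1)}$.
\end{proof}

\subsection{\textsc{The bound for arbitrary orbits}}\label{s2.3}

\begin{thm}\label{main}
For every orbit of a real form in a complex flag manifold,
$\qt^{(3)}=\qt^{(4)}$. In particular, a weakly nondegenerate orbit has Levi
order at most~$3$.
\end{thm}

\begin{proof}
Otherwise, apply Lemma~\ref{l2.1} with $k=4$ and put
$\mu=\beta+\alpha_1+\alpha_2$ and $\nu=\beta+\alpha_3+\alpha_4$. By $(i)$ and
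$(ii)$, the vertices of the parallelogram
\begin{equation*}
\begin{CD}
\nu @>{\alpha_1+\alpha_2}>> \gamma\\
@A{\alpha_3+\alpha_4}AA @AA{\alpha_3+\alpha_4}A\\
\beta @>>{\alpha_1+\alpha_2}> \mu
\end{CD}
\end{equation*}
are roots. By $(iii)$, no side is a root or zero, so adjacent vertices have
nonpositive scalar product by \eqref{R2}. Since $\beta+\gamma=\mu+\nu$,
\begin{equation}\label{key}
\|\beta+\gamma\|^2
=(\beta\mid\mu)+(\beta\mid\nu)+(\gamma\mid\mu)+(\gamma\mid\nu)\leq0.
\end{equation}
Hence $\gamma=-\beta$. But neither $\beta$ nor $\gamma$ belongs to $\bar\Qq$,
and this contradicts \eqref{par}.
\end{proof}

\subsection{\textsc{The bound for orbits of the minimal type}}\label{s2.4}
Set
\begin{gather*}
\Qq^n=\{\alpha\in\Rad\mid\xi(\alpha)<0\},\qquad \Qq^c=\Rad\setminus\Qq,\\
\Rad_\bullet=\{\alpha\in\Rad\mid\bar\alpha=-\alpha\}.
\end{gather*}

\begin{defn}[\cite{MMN21}]
An orbit is \emph{of the minimal type} if, for some choice of base point and
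of $\hg_\R$, we have $\Qq^c\cap\bar\Qq^n\subseteq\Rad_\bullet$. By
conjugation, this is the same as
\begin{equation}\label{mintype}
\Qq^n\setminus\bar\Qq\subseteq\Rad_\bullet.
\end{equation}
\end{defn}

\begin{thm}\label{t2.3}
For an orbit of the minimal type, $\qt^{(2)}=\qt^{(3)}$. Such an orbit is
therefore holomorphically degenerate or of Levi order at most~$2$.
\end{thm}

\begin{proof}
Otherwise, apply Lemma~\ref{l2.1} with $k=3$. Since $\alpha_i\notin\Qq$, we
have $\xi(\alpha_i)>0$. By $(ii)$,
\begin{equation*}
\xi(\beta)<\xi(\beta+\alpha_i)<\xi(\beta+\alpha_i+\alpha_j)\leq0
\qquad(i\neq j).
\end{equation*}
So $\beta$ and the three roots $\beta+\alpha_i$ lie in
$\Qq^n\setminus\bar\Qq$, and hence in $\Rad_\bullet$ by \eqref{mintype}. As
$\gamma$ is a linear combination of them, $\bar\gamma=-\gamma$. Now $(i)$ says
that neither $\gamma$ nor $-\gamma$ belongs to $\Qq$, which contradicts
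\eqref{par}.
\end{proof}

\begin{cor}
The compact orbit is of the minimal type. If it is weakly nondegenerate, its
Levi order is at most $2$.
\end{cor}

\begin{proof}
We use the standard structure theory of \cite[Ch.~VI]{Kn02}. Take a Cartan
decomposition $\st_\R=\mathfrak k\oplus\mathfrak p$ and a Cartan subalgebra
$\hg_\R=\at\oplus\mathfrak t$, with $\at$ maximal abelian in $\mathfrak p$ and
$\mathfrak t\subseteq\mathfrak k$. The roots are real on
$\at\oplus i\mathfrak t$. Order them lexicographically, using a basis of this
space that begins with a basis of $\at$. The root $\bar\alpha$ agrees with
$\alpha$ on $\at$ and with $-\alpha$ on $i\mathfrak t$. Thus $\Rad_\bullet$
consists of the roots vanishing on $\at$, and conjugation preserves the sign
of every other root.

Let $x\in\sfF$ be a point whose isotropy $\qt$ contains $\hg$ and all negative
root spaces. In the Iwasawa decomposition $\Sb_\R=\mathbf{KAN}$ built on the
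negative restricted roots, $\mathbf K$ is compact and $\mathbf{AN}$ fixes $x$.
Hence the orbit of $x$ is the compact one. If
$\alpha\in\Qq^c\setminus\Rad_\bullet$, then $\alpha$ is positive, and so is
$\bar\alpha$. Therefore $-\bar\alpha\in\Qq$, that is,
$\alpha\notin\bar\Qq^n$. So the orbit is of the minimal type, and
Theorem~\ref{t2.3} applies.
\end{proof}

\begin{rmk}
Both bounds are attained. The orbit found by Fels \cite{Fe07} in the
Grassmannian of isotropic two-planes of $\C^7$ has order $3$. The compact
orbit of $\mathbf{SU}(1,3)$ in the Grassmannian of two-planes of $\C^4$ has
order $2$ \cite{MMN21}.
\end{rmk}

\section{Levi order outside flag manifolds}\label{s3}

Parabolicity entered the proof of Theorem~\ref{main} only in its last line,
and closedness can be used there instead.

\begin{prop}
Let $(\st_\R,\qt)$ be a $CR$ algebra such that $\st_\R$ is semisimple and
$\qt\cap\st_\R$ contains a Cartan subalgebra of $\st_\R$. Then
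$\qt^{(3)}=\qt^{(4)}$.
\end{prop}

\begin{proof}
As in \S\ref{s2.1}, $\qt$ and $\bar\qt$ are described by closed sets of roots
$\Qq$ and $\bar\Qq$. If $\qt^{(3)}\neq\qt^{(4)}$, then Lemma~\ref{l2.1} and
\eqref{key} again give $\beta+\gamma=0$. Hence
\begin{equation*}
\alpha_2=(\beta+\alpha_1+\alpha_2)+(\gamma-\alpha_1).
\end{equation*}
Both summands lie in $\Qq$ by $(ii)$. So $\alpha_2\in\Qq$, a contradiction.
\end{proof}

For general $CR$ algebras there is no bound.

\begin{exam}[{\cite[\S3]{MMN21}}]
Fix $k\geq1$. Let $V_\R$ be the irreducible real $\mathfrak{su}_2$-module of
dimension $2k+1$, regarded as an abelian Lie algebra, and put
$\gt_\R=\mathfrak{su}_2\ltimes V_\R$. Let $H,E,F$ be the standard basis of
$\mathfrak{sl}_2(\C)$, and let $v_{-k},\dots,v_k$ be a basis of
$\C\otimes V_\R$ with $[H,v_j]=2jv_j$. Take
\begin{equation*}
\qt=\langle H,F,v_{-1},\dots,v_{-k}\rangle,\quad\text{so that}\quad
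\bar\qt=\langle H,E,v_1,\dots,v_k\rangle.
\end{equation*}
Then $\qt\cap\bar\qt=\C H$ and $\gt=\Ht\oplus\C v_0$. The bracket $[v_1,F]$ is
a nonzero multiple of $v_0$, and $[E,v_{-j}]$ is a nonzero multiple of
$v_{1-j}$ for $1\leq j\leq k$. Thus $(\gt_\R,\qt)$ is fundamental, and
induction in \eqref{chain} gives
\begin{equation*}
\qt^{(p)}=\C H\oplus\sum_{p<j\leq k}\C v_{-j}\qquad(1\leq p\leq k).
\end{equation*}
This $CR$ algebra has $CR$ dimension $k+1$, $CR$ codimension $1$ and Levi
order $k$.
\end{exam}

\end{document}
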